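# Deciding $\mathcal{ALCQIO}$ specifications of read-once pointer programs

Claude

*Autonomous unpublished manuscript*

### Verification without loop invariants on heaps with unbounded sharing

**Abstract.** The description logic $\mathcal L=\mathcal{ALCQIO}_{b,Re}$ describes heaps by local constraints, counting and reachability. Its decision procedure can check a program once loop invariants have been supplied. We show that *read-once* programs need no invariants: their partial correctness and termination with respect to $\mathcal L$-specifications are decidable.

A read-once program has loops, a stack and destructive updates. It follows each pointer of its input at most once, and obeys two further rules, on ownership of stacked cells and on entering overlaid structures. Its input may be an arbitrary pointer graph, and it may reach and modify the same cell along many pointers. Membership in the class is decidable. The class contains depth-first marking and the stack form of the Schorr–Waite algorithm.

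The existence of a counterexample is equivalent to reachability in pushdown vector addition systems. Without a stack, verification is Ackermann-complete. It is undecidable if pointers may be followed twice, or if preconditions may contain role inclusions.

## 1 Introduction

Description logics speak about graphs through *concepts* (sets of nodes) and *roles* (edge relations). A heap is such a graph, with Boolean fields as concepts and pointer fields as functional roles. Kotek, Šimkus, Veith and Zuleger [13] added reachability assertions to $\mathcal{ALCQIO}$. Their logic $\mathcal L$ describes lists, trees and their overlays, with arbitrary pointers between them. They proved finite satisfiability and implication decidable, and showed on an example how to check a Hoare proof with a hand-written loop invariant. They left a verification framework for future work.

The question behind such a logic is whether a program meets its specification. A decision procedure for assertions settles this only for loop-free code. For loops, decision procedures are known for single-pass programs on lists [1] and on forests [17]. In those heaps different access paths lead to different cells, so a cell that has been left behind can be forgotten. Sharing destroys this property. A graph traversal returns to old cells along new pointers and observes its own updates there. The heaps also have unbounded treewidth, so they cannot be encoded for tree automata.

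*Our contribution:* We decide Hoare triples $\{\Phi\}\,P\,\{\Psi\}$ with $\Phi\in\mathcal L$, and termination, for read-once programs $P$ (Theorem 1). The procedure takes no invariants, gives no false alarms, and puts no bound on the size or treewidth of the heap. We know of no earlier decision procedure for programs with loops that update and revisit the cells of arbitrary graphs.

The proof has two ideas. A pointer that has been followed is never consulted again, so the cells that the program is not holding can be *counted* instead of stored. Counting forgets which cell is which, and this is exactly what reachability assertions depend on. The second idea, Lemma 3, is that it suffices to check reachability in the *union* of the graphs given by all possible identifications. This turns connectivity into a finite-state property of runs.

*Scope.* We give matching lower bounds and show that the central restriction is needed (Theorem 3). The data fields are Boolean, and the result concerns decidability rather than practical efficiency. We do not know whether the rule for overlaid structures, (R3) below, can be dropped.

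**Related Work.**

*Decidable classes of programs.* The closest results are those of Alur and Černý [1] for lists and of Mathur et al. [17], who decide memory safety on forests. Both work in PSPACE and allow unbounded data values, which we do not. Faella and Parlato [6] reduce programs with tree inputs to Horn clauses. Schorr–Waite marking [20] has been verified by shape analysis on trees [16], and on graphs by proofs with hand-written invariants, see e.g. [9].

*Two-variable logics.* Finite satisfiability is decidable for two-variable logic with counting and two forests [3], and, without counting, for any number of successor relations [11]. These results concern assertions, not programs. By Theorem 3 these logics cannot replace $\mathcal L$ in our theorem.

*Techniques.* Choosing a pointer's target when it is first followed is the lazy initialization of [12]. Counting indistinguishable objects goes back at least to [7]. Charatonik and Witkowski [4] use counters for unmatched edge ends in two-variable logic with an order. Our ownership rule is in the spirit of separation logic [18]. Removing cycles by exchanging edges is the method of [13], and resembles the patching of Gilmore and Gomory [8]. In our setting the exchanges must also respect the time order of an execution.

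## 2 The Formalism and Examples

A vocabulary consists of atomic concepts, nominals (constants) and atomic roles. All roles here are pointer fields. A *heap* is a finite non-empty structure in which every role is a partial function. Its elements are *cells*, and an undefined pointer is `null`.

**Definition 1 (The logic $\mathcal L$ [13]).** Concepts are built from atomic concepts and nominals by $\neg$, $\sqcap$ and $\exists^{\le n}r.C$, where $n\geq 0$ and $r$ is a role or its inverse. The last concept holds at cells with at most $n$ $r$-successors in $C$. We use the abbreviations $\sqcup,\top,\bot$ and $\exists r.C$. An $\mathcal{ALCQIO}_b$-formula is a Boolean combination of inclusions $C\sqsubseteq D$.

A *reachability assertion* $\beta=(B\to_S A)$ consists of atomic concepts or nominals $A,B$ and a set $S$ of roles. We call $A$ its *domain*. A *$\beta$-edge* is an edge of a role in $S$ with both ends in $A$. The assertion holds if $B\subseteq A$ and every cell of $A$ is reachable from $B$ along $\beta$-edges.

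An $\mathcal L$-formula is $\Phi=\varphi\wedge\bigwedge RE\wedge\bigwedge DI$. Here $\varphi\in\mathcal{ALCQIO}_b$, $RE$ is a set of reachability assertions, and $DI$ is a set of formulae $A_1\sqcap A_2\sqsubseteq\bot$. *Compatibility* is required: if two distinct assertions share a role, then $DI$ declares their domains disjoint. Replacing each $B\to_S A$ by $B\sqsubseteq A$ gives the formula $\mathit{assoc}(\Phi)$.

In a model of $\mathit{assoc}(\Phi)$, every edge is thus a $\beta$-edge for at most one $\beta\in RE$.

Some atomic concepts are designated as *Boolean fields*. Others are *variables*, and contain at most one cell. An empty variable is `null`.

**Definition 2 (Programs).** A program is a finite graph of locations, with an initial and a final location. Its edges carry the following statements:

- `x := y`, and `x := choose`, which selects an arbitrary cell;
- the *load* `x := y.f` and the *store* `x.f := y`;
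- `x.A := true` and `x.A := false`;
- `assume(t)`, where `t` is `x = y`, `x.A`, or the negation of one of these;
- `push(γ,x,F)` and `pop(γ,x)`.

The constant `null` may be used as a value. A push places a label $\gamma$ and the value of `x` on the stack. The set $F$ of fields is an annotation, explained below, and does not affect execution. A pop requires the top entry to have label $\gamma$, removes it, and assigns its value to `x`. Failed tests and dereferences of `null` block.

Executions start at the initial location with an empty stack. An execution is *complete* if it ends at the final location with an empty stack.

**Definition 3 (Correctness).** Primed fields and variables denote final values, and unprimed ones denote initial values. A *postcondition* $\Psi$ is a conjunction of an $\mathcal{ALCQIO}_b$-formula and reachability assertions, over primed and unprimed symbols. The triple $\{\Phi\}P\{\Psi\}$ is *valid* if every complete execution from a model of $\Phi$ satisfies $\Psi$. The program *terminates on $\Phi$* if it has no infinite execution from a model of $\Phi$.

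To define our class we add ghost information to executions. The assertions in $RE$ always refer to the initial heap.

**Definition 4 (Views and anchors).** Variables and stack entries hold *views* of cells. Initially each cell has one view, its *public* view, which *owns* all its fields. Initial variables, loads and `choose` provide public views. If `x` is not `null`, then `push(γ,x,F)` creates a new *private* view of the same cell, transfers the fields $F$ to it from the view in `x`, and pushes the new view.

For $\beta=(B\to_S A)\in RE$, the public views of the cells in $B$ are *anchored for $\beta$*. A load that follows a $\beta$-edge through a view anchored for $\beta$ anchors the public view of its target. A new view inherits the anchors of the view it is made from.

**Definition 5 (Read-once).** Let $E\subseteq RE$ be a set of assertions whose domains are declared pairwise disjoint in $DI$. An execution is *read-once* for $E$ if it obeys these rules.

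- **(R1)** A pointer field of a cell is not loaded after it has been loaded or stored to.
- **(R2)** A field is read, written or transferred only through the view that owns it. Two non-null values are compared only if both are public views.
- **(R3)** If $\beta=(B\to_S A)\in RE\setminus E$, then the fields in $S$ of cells in $A$ are loaded only through views anchored for $\beta$.

A program is *read-once on $\Phi$* if, for some $E$, no execution from a model of $\Phi$ reaches a state where an outgoing statement would break a rule. A test counts whether or not it would succeed.

*Comment 1:* The rules do not limit how often a cell is visited, how often its Boolean fields change, or where stored pointers lead. Rule (R2) holds automatically for programs without a stack.

*Comment 2:* Rule (R3) says that structures in $E$ may be entered anywhere, while the others are walked from their roots or not at all. It imposes nothing if $DI$ declares all domains disjoint, and in particular if $|RE|\le1$.

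### 2.1 Examples

*Lists.* The running example of [13] deletes the marked cells from an acyclic list with unmarked head. It is read-once when loaded pointers are kept in variables:

```
b := head; n := b.next;
while (n != null) {
  m := n.next;
  if (n.Marked) b.next := m; else b := n;
  n := m; }
```

The usual loops for reversing, merging and partitioning lists are also read-once.

*Graph marking.* The following program is read-once on every heap.

```
      push(bottom, null, {}); t := root;
down: while (t != null && !t.Mark) {
        t.Mark := true; n := t.left;
        push(L, t, {left, right}); t := n; }
up:   either pop(L,p); p.left := t; t := p.right;
             push(R, p, {right}); goto down;
      or     pop(R,p); p.right := t; t := p; goto up;
      or     pop(bottom,p); stop;
```

This is the Schorr–Waite algorithm with its reversed path written as a stack. The in-place version keeps the link to the next entry in `p.left` or `p.right`. By (R2) no other view touches that field, and it is overwritten after the pop.

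Take $\Phi=(\mathit{Mark}\sqsubseteq\bot)$. Let $\Psi$ be the conjunction of $\mathit{root}\to_{\{\mathit{left},\mathit{right}\}}\mathit{Mark}'$ and, for both fields $f$,
$$\mathit{Mark}'\sqcap\exists f.\neg \mathit{Mark}'\sqsubseteq\bot,\qquad (o_1\sqsubseteq\exists f.o_2)\leftrightarrow(o_1\sqsubseteq\exists f'.o_2).$$
The nominals $o_1,o_2$ are unconstrained, so validity quantifies over them. The triple says that exactly the reachable cells are marked and that all pointers are restored, on all graphs of out-degree at most two.

*Overlaid structures.* Cells may lie on any number of lists and trees with different fields. A program may walk all of these from their roots in any interleaving, update flags, compare cursors, and relink pointers it has passed. It may also jump through cross pointers into the middle of the structures in $E$.

*Allocation and memory safety.* Allocation chooses a cell with a flag `Free` and clears the flag. Stack labels serve as return addresses. For memory safety, one guards every dereference by a test for `null` and `Free`. Its error branch records the error, empties the stack and stops.

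## 3 Decision procedures for read-once programs

A *pushdown vector addition system with states* (PVASS) has finite control, a stack, and finitely many counters over $\mathbb N$. Each transition performs at most one push, pop, increment or decrement. A run is *accepting* if it leads from the initial to the final state, with empty stack and zero counters at both ends. We use three published results.

- Existence of an accepting run of a PVASS is decidable [10].
- For systems without a stack this problem is Ackermann-complete [5, 14, 15].
- A *nested word* is a word with a well-nested relation between call and return positions. Every monadic second-order (MSO) sentence over nested words translates into an equivalent automaton that pushes at calls and pops at returns [2]. The translation is primitive recursive.

**Theorem 1.** *Let $\Phi\in\mathcal L$, a program $P$ and a postcondition $\Psi$ be given.*

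1. *It is decidable whether $P$ is read-once on $\Phi$.*
2. *If it is, then validity of $\{\Phi\}P\{\Psi\}$ and termination of $P$ on $\Phi$ are decidable.*
3. *Invalidity of such triples and PVASS reachability reduce to each other. For programs without a stack, validity is Ackermann-complete.*

**Outline of proof.** Section 3.1 turns $\mathit{assoc}(\Phi)\wedge\neg\Psi$ into local conditions on cells. What remains is the set $RE$. Section 3.2 shows that connectivity conditions can be added to PVASS without changing the reachability problem. Section 3.3 builds a PVASS that guesses a heap while executing $P$ on it, and expresses $RE$ as such a condition. Section 3.4 gives the lower bounds. The combinatorial lemma is proved in Section 3.5.

### 3.1 Types and stubs

The *trace structure* of an execution expands its initial heap by:

- the final values of the Boolean fields and variables;
- for each pointer field $f$, the concept $W_f$ of cells whose field $f$ was stored to;
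- for each $f$, the role $\hat f$ that gives the last value stored, if it is not `null`.

**Lemma 1.** *One can compute $\Theta\in\mathcal{ALCQIO}_b$, using fresh concepts, with the following property. A complete execution starts in a model of $\mathit{assoc}(\Phi)$ and violates $\Psi$ iff some expansion of its trace structure satisfies $\Theta$.*

*Proof.* An assertion $B\to_S A$ fails iff $B\not\subseteq A$ or some set $X$ satisfies
$$B\sqsubseteq X,\qquad \neg(A\sqsubseteq X),\qquad X\sqcap\exists s.(A\sqcap\neg X)\sqsubseteq\bot\quad(s\in S).$$
Indeed, such an $X$ contains all cells reachable from $B$, and if the assertion fails with $B\subseteq A$, these cells form such an $X$. So, as in [13], one fresh concept per assertion of $\Psi$ expresses $\mathit{assoc}(\Phi)\wedge\neg\Psi$.

It remains to eliminate $f'$, which is the disjoint union of $\hat f$ and the restriction of $f$ to sources outside $W_f$. Working from the inside out, replace $\exists^{\le n}f'.C$ and $\exists^{\le n}(f')^-.C$ by, respectively,
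$$\bigsqcup_{i+j=n}\exists^{\le i}\hat f.C\sqcap(W_f\sqcup\exists^{\le j}f.C),\qquad \bigsqcup_{i+j=n}\exists^{\le i}\hat f^-.C\sqcap\exists^{\le j}f^-.(C\sqcap\neg W_f).\qquad\square$$

Let $N$ bound the numbers in $\Theta$. Let $Cl$ consist of the subconcepts of $\Theta$ and all atomic concepts and nominals.

**Definition 6 (Profiles).** A *type* is a subset of $Cl$. A *sort* is a triple $(t,r,t')$ of two types and a role $r$ of the form $f$ or $\hat f$. A *profile* consists of a type $t$ and a multiset of *stubs*:

- for each role $r$, at most one *out-stub*, with a sort $(t,r,\cdot)$;
- for each sort $(\cdot,r,t)$, at most $N+1$ *in-stubs*.

A sort with $N+1$ in-stubs is *saturated*. The profile is *coherent* if $t$ respects $\neg$ and $\sqcap$, and contains a concept $\exists^{\le n}r.C\in Cl$ exactly when at most $n$ stubs lead along $r$ to types containing $C$. For an inverse role, these are in-stubs.

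Labelling the cells of a structure by profiles gives every edge a sort. The labelling *fits* if atomic concepts and nominals hold as the types say, and every cell has exactly as many outgoing and incoming edges of each sort as it has stubs. The one exception is that extra incoming edges of a saturated sort are allowed.

**Lemma 2.** *Every heap has a fitting labelling by coherent profiles. In any such labelling, the type of a cell is the set of concepts of $Cl$ that it satisfies. Hence the set of types used determines the truth of $\Theta$.*

*Proof.* For existence, take the true types and truncate the edge counts at $N+1$. The second claim follows by induction on concepts. For $\exists^{\le n}r.C$, the number of relevant stubs differs from the number of relevant edges only if both exceed $N\ge n$. The last claim holds because $\Theta$ is a Boolean combination of inclusions between concepts of $Cl$. $\square$

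### 3.2 Connected runs and admissible pairs

We call the counters of a PVASS *colours*, its increments *puts*, and its decrements *gets*. An accepting run $w$ is a nested word of transitions, in which each push is related to its pop. A *matching* of $w$ is a bijection that pairs each put with a later get of the same colour. Every accepting run has one.

**Definition 7 (Wiring).** A *wiring* consists of a finite set $K\ni0$ and MSO formulae. On each accepting run $w$, the formulae define a directed graph $D(w)$ on the pairs $(p,k)$ of a position $p$ and $k\in K$, together with sets of *sources* and *targets*. The *terminal* of $p$ is $v_p=(p,0)$.

For a matching $\mu$, the graph $G(w,\mu)$ extends $D(w)$ by arcs in both directions between the terminals of matched positions. We call $(w,\mu)$ *connected* if every target is reachable from a source in $G(w,\mu)$.

The difficulty is that a PVASS cannot remember $\mu$. The next lemma removes the need to do so.

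Fix an accepting run and a directed graph $D$ with sources that contains the terminals. Suppose that some colours are declared *forward* and some others *backward*. For a forward colour, puts are *tails* and gets are *heads*. For a backward colour it is the reverse.

A *pair* $(a,b)$ consists of a tail $a$ and a head $b$ of one colour, with the put preceding the get. Its *arc* is $v_a\to v_b$. It *spans* the *moments*, that is, the gaps between consecutive positions, that lie between $a$ and $b$. It is *admissible* if its counter is positive at all these moments. Every pair that occurs in a matching is admissible.

Let $D^*$ be $D$ with the arcs of all admissible pairs. Let $D_\mu$ be $D$ with the arcs of the pairs in $\mu$. "Reachable" will mean reachable from a source.

**Lemma 3.** *Suppose that the terminal of every tail is reachable in $D^*$. Then there is one matching $\mu$ such that every vertex reachable in $D^*$ is reachable in $D_\mu$.*

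The proof takes a matching with as few parent cycles as possible and moves a cycle towards the sources by exchanging partners. We postpone it to Section 3.5.

**Theorem 2.** *From a PVASS $\mathcal A$ with a wiring one can compute a PVASS $\mathcal B$ that has an accepting run iff $\mathcal A$ has a connected pair $(w,\mu)$. The construction is primitive recursive. If $\mathcal A$ has no stack, neither has $\mathcal B$.*

*Proof.* Split each colour into a forward, a backward and a neutral copy. The system $\mathcal B$ simulates $\mathcal A$ and chooses a copy at each put and get. After each simulated transition it *claims* that some set of counters is positive. It verifies this by decrementing and incrementing each of them.

Call a pair *certified* if its colour is claimed at every moment that it spans. On the run of $\mathcal A$ annotated with copies and claims, consider this condition:

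> Every target, and the terminal of every tail, is reachable in $D(w)$ extended by the arcs of the certified pairs.

The arcs are MSO-definable, so the condition is too. By [2], $\mathcal B$ can check it with an automaton that runs in parallel and shares its stack. Without a stack this is a finite automaton.

Suppose $\mathcal B$ accepts. Certified pairs are admissible, so Lemma 3 applies to $D=D(w)$. It gives a matching $\mu$ for which all targets are reachable in $D_\mu\subseteq G(w,\mu)$.

Conversely, let $(w,\mu)$ be connected. Choose a shortest-path forest from the sources in $G(w,\mu)$. It uses each matched put and get in at most one direction. Assign to them the copy for that direction, or the neutral copy if they are unused. Claim exactly the positive counters. All pairs of $\mu$ are then certified, and the forest shows that the condition holds. $\square$

### 3.3 Reducing verification to connected runs

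Fix $E$. We construct a PVASS $\mathcal A$ that represents each view by a finite record.

**Definition 8 (Records).** A *record* consists of:

- a coherent profile, and a sub-multiset of its stubs, called *unused*;
- a bit saying whether it is public or private, and a set of anchors;
- a set of owned fields, with a value for each owned Boolean field and a status *fresh*, *loaded*, *pending* or *final* for each owned pointer field.

To *consume* a stub is to remove it from the unused ones. An in-stub of a saturated sort may also be consumed without removing anything.

The control of $\mathcal A$ holds a location of $P$, one more register than there are variables, and a map from variables to registers or `null`. Registers contain records. A stack symbol is a label together with a private record or `null`. The colours are the public records, and the *edge tokens* $(s,\mathrm{out})$ and $(s,\mathrm{in})$ for sorts $s$ of unhatted roles.

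We use three operations.

- To *pick* a record, $\mathcal A$ either selects a register with a public record or gets a public record into a free register.
- To *close* a record, $\mathcal A$ discards it after the following checks. It has no unused stubs. Each owned Boolean field $A$ is true iff $A'$ is in the type. No owned pointer field is pending. Each owned $f$ is final iff $W_f$ is in the type.
- To *release* a record, $\mathcal A$ puts it if it is public and closes it if it is private.

*Prologue.* The system puts one or more public records. Each has all stubs unused and owns all fields. Its pointer fields are fresh, and its Boolean values and initial anchors are those given by its type.

The control checks that the set of types used satisfies $\Theta$ in the sense of Lemma 2. It also checks that each nominal occurs in exactly one of these records, and each variable, primed or not, in at most one. It then gets the records of the initially non-null variables.

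*Main phase.* The system follows the edges of $P$. Whether a statement would break (R1)–(R3) can be read off the records in the registers, and such statements are blocked. The others are simulated as follows.

- `x := choose` picks a record.
- `x := y.f` changes the status of $f$ from fresh to loaded. If the profile of `y` has no out-stub for $f$, the result is `null`. Otherwise that stub, of sort $s=(t,f,t')$, is consumed from the record of `y`. A record of type $t'$ is picked as the result, an in-stub of sort $s$ is consumed from it, and its anchors are updated.
- `x.f := y` requires that $f$ is not final. It makes $f$ pending, or guesses that this is the last store and makes $f$ final. In the second case, if `y` is `null`, the profile of `x` must have no out-stub for $\hat f$. If `y` is not `null`, let $s=(t,\hat f,t')$, where $t,t'$ are the types of `x`, `y`. An out-stub of sort $s$ is consumed from `x` and an in-stub of sort $s$ from `y`.
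- `push(γ,x,F)`, for non-null `x`, creates a private record with the profile and anchors of `x`. It moves to this record the fields $F$ and any chosen part of the unused stubs, and pushes it. A pop moves the record on the stack to a register. Null values are pushed and popped as they are.
- Assignments, Boolean updates and tests act on the registers. Two public views are equal iff they occupy the same register.

After each statement, records in registers that no variable refers to are released.

*Epilogue.* At the final location, $\mathcal A$ checks each variable $x$. Either its record has $x'$ in its type, or it is `null` and no type in the prologue contained $x'$. All registers are released, and the stack is not used again.

Then $\mathcal A$ gets the public records one at a time. On each it performs any number of the following steps, for sorts $s$ of unhatted roles, and then closes it:

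- consume an out-stub of sort $s$, and put $(s,\mathrm{out})$ or get $(s,\mathrm{in})$;
- consume an in-stub of sort $s$, and put $(s,\mathrm{in})$ or get $(s,\mathrm{out})$.

**Lemma 4.** *Every accepting run $w$ of $\mathcal A$ with a matching $\mu$ determines a heap $\mathcal M(w,\mu)$ and a complete read-once execution from it, whose trace structure has an expansion satisfying $\Theta$. Every such heap and execution arises in this way.*

*Proof.* Given $(w,\mu)$, introduce a cell for each record created in the prologue. Follow this record through the registers, and from each put to its partner under $\mu$. Private records belong to the cell they were made from. Each cell then has exactly one public record from its creation to its closing, and each of its fields has exactly one owner.

Interpret atomic concepts and nominals according to the types. Create an $f$-edge for each load with non-null result and each matched pair of edge tokens. Create an $\hat f$-edge for each final store of a non-null value. Each edge consumes an out-stub and an in-stub of its sort.

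All records are eventually closed, so every stub is removed exactly once. Extra incoming edges occur only for saturated sorts. Hence the roles are functional and the profiles fit. By Lemma 2 the structure satisfies $\Theta$. Let $\mathcal M(w,\mu)$ be its reduct to the original vocabulary.

By induction on the main phase, the simulated statements form an execution from $\mathcal M(w,\mu)$. A load acts on a fresh field, so it must return the initial value, and it does. A Boolean field is accessed only through its unique owner, so its recorded value is correct. Equality tests are correct because public records are unique. The checks at closing and at the start of the epilogue ensure that $W_f$, $\hat f$ and the primed concepts describe this execution. So we have constructed an expansion of its trace structure.

Conversely, take such an execution and an expansion satisfying $\Theta$. Label it by Lemma 2 and assign the stubs to distinct edge ends. Account for an $f$-edge at the load that follows it, if there is one, and otherwise in the epilogue. Account for an $\hat f$-edge at the last store.

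Each stub is now needed by one particular view, which is the public view for edges handled in the epilogue. The views of a cell form a tree under creation. So the pushes can pass each stub down to the view that needs it.

In the epilogue, the end of an unloaded edge that is processed first puts an edge token, and the other end gets it. This gives an accepting run. The identities of cells and edges give the matching. $\square$

We now define the wiring, with $K=\{0\}\cup RE$. A *visit* is a get of a public record. It is a *last visit* if it lies in the epilogue.

Every record in a register or on the stack *stems from* a visit. A public record stems from the get that fetched it. A private record stems from the same visit as the record it was made from. This relation is MSO-definable, since it is obtained by tracing registers through consecutive positions and from pops to their pushes.

The graph $D(w)$ has three kinds of arcs.

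- **(a)** Let $p$ be a visit of a cell in the domain of $\beta\in E$. Then $(p,\beta)$ is joined in both directions to $v_p$, and to the terminal of the put that returns this record, if there is one.
- **(b)** Let a load follow a $\beta$-edge with $\beta\in E$, from a record stemming from $p$ to a record stemming from $q$. Then there is an arc $(p,\beta)\to(q,\beta)$.
- **(c)** During a last visit $p$, let position $q$ put or get a token for a $\beta$-edge, where $\beta\in RE$. There is an arc $(p,\beta)\to v_q$ if an out-stub is consumed, and an arc $v_q\to(p,\beta)$ otherwise.

Whether an edge is a $\beta$-edge is visible from its sort. The targets are the pairs $(p,\beta)$ where $p$ is the last visit of a cell in the domain of $\beta$. The sources are the targets whose record is anchored for $\beta$.

**Lemma 5.** *The pair $(w,\mu)$ is connected iff $\mathcal M(w,\mu)\models\Phi$.*

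*Proof.* The heap satisfies $\mathit{assoc}(\Phi)$ by Lemmas 1 and 4.

A terminal is attached to vertices $(\cdot,\beta)$ for at most one $\beta$, and this $\beta$ depends only on its colour. For records this holds because the domains in $E$ are disjoint. For edge tokens it holds by compatibility. Hence no path of $G(w,\mu)$ passes from one assertion to another.

Fix $\beta=(B\to_S A)$. Call a cell *anchored* if its public view is eventually anchored for $\beta$. All cells of $B$ are anchored, and all anchored cells are reachable from $B$ along $\beta$-edges.

Suppose $\beta\in E$. The arcs (a) and the matching make the vertices $(p,\beta)$ of one cell mutually reachable. The arcs (b) represent exactly the loaded $\beta$-edges. The arcs (c) and the matching represent exactly the unloaded ones. So a target is reachable iff its cell is reachable from an anchored cell, that is, from $B$.

Suppose $\beta\notin E$. Now a target is reachable iff its cell is reachable from an anchored cell along unloaded $\beta$-edges. This implies reachability from $B$. Conversely, by (R3) every loaded $\beta$-edge ends in an anchored cell. Given a path from $B$, take the part after its last loaded edge, or the whole path if there is none. $\square$

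*Proof of Theorem 1 (1) and (2).* By Lemmas 1, 4 and 5, $\mathcal A$ has a connected pair iff some complete execution that is read-once for $E$ starts in a model of $\Phi$ and violates $\Psi$. Apply Theorem 2 and take the union over the finitely many sets $E$. If $P$ is read-once on $\Phi$, the resulting PVASS has an accepting run iff the triple is invalid. This is decidable by [10].

For (1), fix $E$ and use $\Theta=\mathit{assoc}(\Phi)$. Let the main phase end exactly at those states where an outgoing statement would break a rule. The system then pops and closes the remaining stack entries and runs the epilogue. Lemmas 4 and 5 hold unchanged for these stopped executions, with primes denoting values at the stop. The execution preceding a first violation is read-once. So a connected pair exists iff some rule can be broken. Test this for each $E$.

Termination is treated in Appendix A. $\square$

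### 3.4 Complexity and limits

*Proof of Theorem 1 (3).* The reduction above is primitive recursive and introduces no stack if $P$ has none. This gives the upper bounds.

For the converse, take a PVASS with $d$ counters. The program copies its control and its stack, pushing `null` with each label. Counter $i$ is the number of cells with a Boolean field $C_i$. An increment is

```
z := choose; assume(!z.Ci); z.Ci := true
```

and a decrement is symmetric. Let $\Phi=(\bigsqcup_iC_i\sqsubseteq\bot)$ and $\Psi=\neg(\bigsqcup_iC_i'\sqsubseteq\bot)$. The program is read-once. Every run of the PVASS can be followed on a large enough heap. So the triple is invalid iff the PVASS has an accepting run. The Ackermann lower bound follows from [5, 14]. $\square$

The hardness does not depend on `choose`. That statement can be replaced by a walk along one list with cross pointers:

```
assume(!c.Seen); c.Seen := true; z := c.ptr; c := c.next
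```

The next theorem adapts the classical argument for two-head automata [19].

**Theorem 3.** *Validity is undecidable, even without a stack and without reachability assertions, after any one of these relaxations:*

1. *each pointer field may be loaded twice;*
2. *stored pointers may also be loaded, each at most once;*
3. *the program is read-once, but the precondition may be a role inclusion $f\sqsubseteq g$.*

*Proof.* Let $(u_i,v_i)_i$ be an instance of Post's correspondence problem over $\{0,1\}$. Two cursors `x` and `y` start at the same cell. To read a letter, `x` checks that its cell carries this letter in a Boolean field and does not have the flag $X$. It sets $X$ and moves to `x.f`. The cursor `y` does the same with a flag $Y$.

The program repeats the following at least once: choose $i$, read $u_i$ with `x`, and read $v_i$ with `y`. Finally it assumes `x = y`, `!x.X` and `!y.Y`.

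In a complete execution both cursors follow repetition-free $f$-paths with the same first and last cell. Since $f$ is functional, the paths coincide, so the chosen indices form a solution. Conversely, a solution written on a list yields a complete execution. Hence the triple with precondition *true* and postcondition *false* is invalid iff there is a solution. The flags ensure that each field is loaded at most twice, which proves (1).

For (2), let each cursor store back the pointer it has just loaded. For (3), let `y` follow $g$. The program is then read-once. The precondition $f\sqsubseteq g$ makes the path of `x` a $g$-path, and the same argument applies. $\square$

### 3.5 Exchanging partners leads to connected runs

*Proof of Lemma 3.* Neutral colours play no role and can be matched arbitrarily.

For each head $b$, add a vertex $\bar b$ with an arc $\bar b\to v_b$. Let the arc of each pair $(a,b)$ end in $\bar b$ instead of $v_b$. This does not affect reachability of the old vertices. Every $\bar b$ is reachable in $D^*$, because $b$ belongs to an admissible pair and all tails are reachable. Delete the vertices that are unreachable in $D^*$.

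Consider a vertex that is neither a source nor of the form $\bar b$. Fix as its *parent* its predecessor on a shortest path from the sources in $D^*$. This arc is present in every $D_\mu$. Given a matching $\mu$, let the parent of $\bar b$ be $v_a$, where $(a,b)\in\mu$.

The parent arcs form a subgraph $F_\mu$ of $D_\mu$ in which sources have no parent and all other vertices have exactly one. Its cycles are therefore disjoint. It suffices to find $\mu$ for which $F_\mu$ has no cycle.

Call $\mu$ *optimal* if $F_\mu$ has as few cycles as possible. Call a pair *cyclic* if it belongs to some optimal $\mu$ and its arc lies on a cycle of $F_\mu$.

**Claim 1.** *Let $\mu$ be optimal, and let the arc of $(a,b)\in\mu$ lie on a cycle $C$ of $F_\mu$. Let $(a',b')\in\mu$ have the same colour and span a common moment with $(a,b)$. Then $(a',b')$ or $(a',b)$ is cyclic.*

Assume that the arc of $(a',b')$ is on no cycle of $F_\mu$, since otherwise we are done. Replace the two pairs by $(a',b)$ and $(a,b')$. The result is a matching, because both puts precede the common moment and both gets follow it.

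The exchange destroys $C$ and keeps all other cycles. A new cycle must contain $\bar b$ or $\bar b'$. Following parents from $\bar b'$ now leads to $v_a$, and then along $C$ to $\bar b$. So every new cycle contains $\bar b$, and there is at most one. By optimality there is exactly one. Thus the new matching is optimal, and the arc of $(a',b)$ lies on a cycle.

**Claim 2.** *If the head $b$ belongs to a cyclic pair and $(a,b)$ is admissible, then the tail $a$ belongs to a cyclic pair.*

By symmetry under time reversal, assume that the colour is forward, so $a<b$. Let moment $m$ be the gap after position $m$. We show by downward induction that every moment $m$ with $a\le m<b$ is spanned by a cyclic pair of this colour.

For $m=b-1$, use the cyclic pair with head $b$.

Now let $m>a$ be spanned by a cyclic pair $(a_1,b_1)$, with optimal witness $\mu$. If $a_1<m$, this pair also spans $m-1$. Otherwise $a_1=m$. By admissibility the counter is positive at moment $m-1$, so some $(a',b')\in\mu$ of this colour spans $m-1$. Position $m$ is a put, so $(a',b')$ also spans $m$. By Claim 1, $(a',b')$ or $(a',b_1)$ is cyclic, and both span $m-1$. This completes the induction.

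In particular, moment $a$ is spanned by a cyclic pair, with some optimal witness $\mu$. The pair of $\mu$ with tail $a$ also spans this moment. Claim 1 gives a cyclic pair with tail $a$.

To finish, let $Z$ be the set of vertices that lie on a cycle of $F_\mu$ for some optimal $\mu$. Suppose $Z\neq\emptyset$. Choose $z\in Z$ at minimal distance from the sources in $D^*$. It is not a source.

If $z$ is not of the form $\bar b$, its fixed parent lies in $Z$ and is closer to the sources. If $z=\bar b$, its predecessor on a shortest path is $v_a$ for some admissible pair $(a,b)$. By Claim 2, $v_a\in Z$, and it is closer to the sources. Both cases contradict the choice of $z$. Hence $Z=\emptyset$, and optimal matchings have no cycles. $\square$

## A Deciding termination

Let $P$ be read-once on $\Phi$, with witness $E$. The *face* of a view or record consists of its public bit, its owned fields, and the values of its owned Boolean fields. The *summary* of a program state consists of:

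- the location;
- which variables are `null`, which hold the same view, and the faces they hold;
- the multiset of faces of the public views that no variable holds.

A *loop* is a non-empty segment of an execution that contains no load, never pops below its initial stack height, and has the same summary at both ends.

**Lemma 6.** *There is an infinite execution from a model of $\Phi$ iff some execution from a model of $\Phi$ contains a loop.*

*Proof.* An infinite execution has finitely many loads, by (R1). After the last one, there are infinitely many points after which the stack never falls below its current height. A fixed heap admits only finitely many summaries. Two of these points therefore delimit a loop.

Conversely, a loop can be repeated. By (R2), the outcomes of its tests and its effects on faces are determined by the initial summary and by the choices made at `choose`. Pointer fields are not read, and neither are older stack entries. Each `choose` can again select the cell held by the same variable, or an unheld cell with the same face. The repetition restores the summary, so it can continue forever. $\square$

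To detect a loop, modify $\mathcal A$ with $\Theta=\mathit{assoc}(\Phi)$. At a guessed point of the main phase, it remembers the first two parts of the summary and pushes a marker that $P$ cannot pop. From then on it forbids loads. Whenever it puts or gets a record with face $e$, it also puts a token of a new colour $e^+$ or $e^-$, respectively.

After at least one statement it may stop, provided the remembered parts of the summary have recurred. It then removes the new tokens in pairs $e^+,e^-$. They can all be removed exactly when the third part of the summary has also recurred. Finally it empties the stack, closing the records on it, and runs the epilogue. The terminals of the new colours have no arcs in $D(w)$.

By Lemmas 4–6, this system has a connected pair iff $P$ does not terminate on $\Phi$. Theorem 2 and [10] decide this. $\square$
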